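# Staircase scaling of W+jets cross sections from exact QCD amplitudes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Next-to-leading-order estimates for a $W$ boson with more than five jets rest on empirical fits to the ratio of successive cross sections. We derive the dependence on multiplicity from the tree amplitudes of QCD, with three colors, all subprocesses and a finite jet radius. For jets in a fixed transverse-momentum window and parton densities that rise as a power at small $x$, the cross sections lie between two geometric sequences, up to a fixed fraction of the largest possible multiplicity. For softer jets between two tagging jets, and a small power, the jet-production and charge ratios converge exponentially fast. This gives an extrapolation to six and more jets with a proven error estimate. All results are at leading order.

## 1 Introduction

Events with a $W$ boson and many jets are a background to top-quark measurements and to searches with missing energy. Experiments reach multiplicities beyond those of precise calculations, so it matters how the cross section $\sigma_n$ depends on the number of jets $n$.

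Predictions at next-to-leading order (NLO) extend to five jets [1,2]. Maître et al. [3] fitted the jet-production ratio and the charge ratio by straight lines in $n$, and so estimated $\sigma_6$. The method was later extended to distributions [4]. At leading order (LO), direct calculation has reached nine jets, with the number of quark lines truncated [5].

That $\sigma_n/\sigma_{n-1}$ is nearly constant, a pattern called staircase scaling, was noticed in the 1980s [6]. The closest earlier work to ours is that of Gerwick, Plehn, Schumann and Schichtel [7]. They derived the pattern from generating functionals in a logarithmic approximation, and also examined parton-density effects and BFKL evolution. Finite-radius corrections were modeled in Ref. [8]. To our knowledge, no derivation from exact matrix elements has been published. The difficulty is that the number of diagrams grows factorially, and in scalar theories the amplitudes do too [9].

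Here we give such a derivation at tree level. We use Berends–Giele recursion [10], high-energy factorization [11,12], and the old picture of particle production as a one-dimensional gas in rapidity [13]. What we add is control that is uniform in $n$.

## 2 W+jets at any multiplicity

### 2.1 Cross sections

We work at order $\alpha_s^n$, with massless quarks and an on-shell $W$. The cuts are

$$p_{\min}\le p_T^{\rm jet}\le p_{\max},\qquad \Delta R_{ij}\ge R,\qquad p_T^W\le p_{\max},\qquad |y_W|\le\eta, \tag{1}$$

where $p_{\max}>p_{\min}$. We set $p_{\min}=1$. For some $0<\lambda\le1$, we assume that all parton densities obey

$$xf_i(x)\le A\,x^{-\lambda}, \tag{2}$$

and that $xf_i\ge x^{-\lambda}/A$ for light quarks and antiquarks when $x\le\bar x$.

The positive constants $c$ and $C$, and those implied by $\lesssim$, $\asymp$ and $O(\cdot)$, may change from line to line. They may depend on the cuts and other fixed parameters, but never on $n$, $s$, $\lambda$, $\alpha_s$ or the rapidities.

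**Theorem 1.** *For all $n\ge1$ and all $s$,*

$$\sigma_n\le s^\lambda\,(C\alpha_s/\lambda)^n .$$

*For large $s$, $\sigma_n\ge s^\lambda(c\,\alpha_s)^n$ when $1\le n\le c\ln s$, and $\sigma_n=0$ when $n>C\ln s$.*

In the high-energy limit this excludes both factorial growth and Poisson suppression. It also excludes any law $\sigma_n/\sigma_{n-1}=an+b$ with $a\ne0$ holding for all large $n$.

The cuts imply $\hat H_T'\asymp n$. The theorem therefore also holds for the scale choice $\mu=\hat H_T'/2$ of Ref. [3], with $\alpha_s\to\alpha_s(np_{\min})$, provided our assumptions on the densities hold at those scales.

### 2.2 A bound on the amplitudes

**Proposition.** *Within the cuts (1), every color and helicity amplitude of every subprocess obeys $|\mathcal M|\le(Cg)^n\hat s$.*

We set $g=1$ in the proof.

**Kinematics.** Label the jets and the $W$ by $1,\dots,N=n+1$ in order of decreasing rapidity, with $k^\pm=m_Te^{\pm y}$ and $k^2=k^+k^--k_\perp^2$. The incoming leg $0$ carries $P^+=\sum k_i^+$. The incoming leg $*$ carries $P^-=\sum k_i^-$, so $\hat s=P^+P^-$.

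Isolation allows at most a fixed number $\nu$ of objects per unit of rapidity. Hence

$$y_i-y_j\ge (j-i)/\nu-1\qquad(i\le j). \tag{3}$$

For a set $K$ of labels, let $t(K)$ be the smallest label and $b(K)$ the largest. For outgoing sets put $\Delta_K=y_{t(K)}-y_{b(K)}$. Summing geometric series gives

$$k_K^+\asymp e^{y_{t(K)}},\quad k_K^-\asymp e^{-y_{b(K)}},\quad |k_{K\perp}|\lesssim|K|\lesssim1+\Delta_K,\quad k_K^2\asymp e^{\Delta_K}. \tag{4}$$

The last relation is for $|K|\ge2$. Its lower bound follows from $k_K^2\ge2k_t\cdot k_b$, using $\Delta R\ge R$ for two jets and $M_W>0$ otherwise.

**Recursion.** Choose the gauge $A^+=0$ and root all diagrams at leg $*$. Each line is labeled by the set $I$ of legs on the side away from $*$. The sum of subdiagrams is a current $A^\mu$ or $\psi$.

A gluon current solves $p^2A^\mu-p^\mu\,p\cdot A=S^\mu$. The source $S$ is built from smaller currents and is conserved, $p\cdot S=0$ [10]. Thus

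$$A_\perp=\frac{S_\perp-p_\perp S^+/p^+}{p^2},\qquad A^-=\frac2{p^+}\Big(p_\perp\!\cdot A_\perp-\frac{S^+}{p^+}\Big).$$

Let $\psi_\pm$ be the spinor components of boost weight $\pm\frac12$. Up to constant color, flavor and spin tensors, the sources contain the following monomials, where $p$ is any momentum at the vertex.

| Source | Monomials |
|---|---|
| $S^+$ | $p^+A_\perp A_\perp,\ \ \bar\psi_+\psi_+$ |
| $S_\perp$ | $p_\perp A_\perp A_\perp,\ \ p^+A^-A_\perp,\ \ A_\perp^3,\ \ \bar\psi_\pm\psi_\mp$ |
| $S^-$ | $p^-A_\perp A_\perp,\ \ p_\perp A^-A_\perp,\ \ p^+A^-A^-,\ \ A^-A_\perp^2,\ \ \bar\psi_-\psi_-$ |

In the same notation, the Dirac equation gives

$$p^2\psi_+=p^+\chi_-+p_\perp\chi_+,\qquad p^+\psi_-=p_\perp\psi_++\chi_+,$$

with $\chi_+=A_\perp\psi_+$ and $\chi_-=A^-\psi_++A_\perp\psi_-$. The $W$ enters $\chi_\pm$ like an external gluon. It couples to a conserved current, so we may shift its polarization vector to make $\epsilon^+=0$.

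Put $z=|p^+|$ and define

$$(u,v)=(|A_\perp|,\ z|A^-|)\qquad\text{or}\qquad(u,v)=(|\psi_+|/\sqrt z,\ \sqrt z\,|\psi_-|).$$

The norms run over all open indices. External legs have $u,v\lesssim1$, and leg $0$ has $v=0$.

At a vertex write $I=J\cup K$ or $I=J\cup K\cup L$, with $t(J)<t(K)<t(L)$. Let $\bar z$ be the largest $z$ at the vertex. The equations above give, for both gluons and quarks,

$$\begin{aligned}
|p_I^2|\,u_I&\lesssim\sum\Big[\frac{\bar z}{z_J}v_Ju_K+\frac{\bar z}{z_K}u_Jv_K+\Big(|p_{J\perp}|+|p_{K\perp}|+\frac{\bar z}{z_I}|p_{I\perp}|\Big)u_Ju_K\Big]+\sum u_Ju_Ku_L,\\
v_I&\lesssim|p_{I\perp}|\,u_I+\sum\frac{\bar z}{z_I}u_Ju_K .
\end{aligned}\tag{5}$$

The sums run over partitions of $I$. If $I$ is a quark line, the factor $\bar z/z_I$ in the first inequality improves to $(\bar z/z_I)^{1/2}$. At each vertex we write

$$d_K=y_{t(K)}-y_{b(I)}\ \ge\ \Delta_K,$$

and likewise for $L$.

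**Lines not containing leg 0.** Define $X_I=u_I+e^{-\Delta_I/4}v_I$. Here $\bar z=z_I\asymp z_J$ and $z_I/z_K\asymp e^{\Delta_I-d_K}$, with $d_K\le\Delta_I$.

After division by $p_I^2$, the three terms in the square bracket of (5) are bounded by $X_JX_K$ times $e^{-3\Delta_I/4}$, $e^{-3d_K/4}$ and $(1+\Delta_I)e^{-\Delta_I}$. Including the quartic term and $v_I$, we get

$$X_I\lesssim\sum e^{-d_K/4}X_JX_K+\sum e^{-(d_K+d_L)/4}X_JX_KX_L. \tag{6}$$

**Lines containing leg 0.** Let $h(I)$ be the smallest label missing from $I$. Put $q_I=|p_{I\perp}|$ and $D_I=y_{h(I)}-y_{b(I)}$. Momentum conservation gives

$$z_I\asymp e^{y_{h(I)}},\qquad |p_I^2|=q_I^2+z_Ip_I^-\asymp q_I^2+e^{D_I}.$$

Define $\tilde u=zu/P^+$, $\tilde v=zv/P^+$, $\hat D=\max(D,0)$, and

$$X_I=(1+q_I)\,\tilde u_I+e^{-\hat D_I/4}\,\tilde v_I .$$

For $I=\{0\}$ we set $\hat D=0$, so that $X\lesssim1$.

At a vertex, let $E=y_{h(J)}-y_{b(I)}$. This is the largest of $D_I$, $d_K$ and, if present, $d_L$. We have $\bar z=z_J$ and $\hat D_J\le E$, and

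$$z_I/z_J\asymp e^{D_I-E},\qquad z_I/z_K\asymp e^{D_I-d_K}.$$

Then (5) becomes

$$\begin{aligned}
(q_I^2+e^{D_I})\,\tilde u_I\lesssim{}&\sum\Big[e^{D_I-E}\big(\tilde v_J+|K|(1+q_J)\tilde u_J\big)u_K+e^{D_I-d_K}\tilde u_Jv_K+q_I\tilde u_Ju_K\Big]\\
&+\sum e^{D_I-E}\tilde u_Ju_Ku_L,\\
\tilde v_I\lesssim{}&q_I\tilde u_I+\sum\tilde u_Ju_K .
\end{aligned}\tag{7}$$

We use the inequality

$$\frac{(1+q_I)\,e^{D_I}}{q_I^2+e^{D_I}}\lesssim e^{E/2}$$

and, at cubic vertices, $1+q_I\lesssim|K|(1+q_J)$. The three terms in the square bracket of (7) then contribute to $(1+q_I)\tilde u_I$ at most $|K|X_JX_K$ times

$$e^{-E/4},\qquad e^{-3d_K/4},\qquad \frac{q_I}{q_I^2+e^{D_I}} .$$

The quartic term has coefficient $\lesssim e^{-E/2}$.

The third factor is $\lesssim e^{-\hat D_I/2}$ unless both $D_I<0$ and $q_I<1$. In that remaining case $\hat D_I=0$, and we only need to show that the contribution is bounded.

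For a quark line, the improved form of (5) supplies an extra factor $(z_I/z_J)^{1/2}\lesssim e^{D_I/2}$, which is enough.

For a gluon line, the term comes from $p_\perp S^+/p^+$. We eliminate $S^+$ using $p\cdot S=0$. Since $q_I^2$ and $z_Ip_I^-$ are both at most $|p_I^2|$,

$$\frac{q_I|S^+|}{P^+|p_I^2|}\le\frac{2|S_\perp|}{P^+p_I^-}+\frac{|S^-|}{P^+(p_I^-)^2}. \tag{8}$$

The right side is boost invariant, so take $p_I^-=1$. All momenta at the vertex then have $|p^-|\le1$ and $|p^+|\lesssim e^E$. At a cubic vertex, $|p_\perp|\lesssim|K|$. The currents have the following sizes, with $L$ like $K$.

| | $A_\perp$ | $A^-$ | $\psi_+$ | $\psi_-$ |
|---|---|---|---|---|
| $J$, divided by $P^+$ | $e^{-E}\tilde u_J$ | $e^{-2E}\tilde v_J$ | $e^{-E/2}\tilde u_J$ | $e^{-3E/2}\tilde v_J$ |
| $K$ | $u_K$ | $e^{-d_K}v_K$ | $e^{d_K/2}u_K$ | $e^{-d_K/2}v_K$ |

Inserting these in the monomials bounds the right side of (8) by a constant times

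$$\sum|K|e^{-d_K/2}X_JX_K+\sum e^{-(d_K+d_L)/4}X_JX_KX_L. \tag{9}$$

In all cases, therefore, with $\delta_K=\min(d_K,\hat D_I)$,

$$X_I\lesssim\sum|K|e^{-\delta_K/4}X_JX_K+\sum e^{-(\delta_K+\delta_L)/4}X_JX_KX_L. \tag{10}$$

**The last vertex.** Here $I=\{0,\dots,N\}$, $q_I=0$ and $p_I^-=P^-$. If leg $*$ is a gluon, $|\mathcal M|\lesssim|S_\perp|$, so $|\mathcal M|/\hat s$ is bounded by (9). If it is a quark, $|\mathcal M|\lesssim\sqrt{P^-}\,|\chi_+|$, and the table gives the same bound.

**Counting trees.** Put $\theta=e^{-1/(8\nu)}$. By (3),

$$e^{-d_K/4}\lesssim\theta^{2(b(I)-t(K))}.$$

We also have $\delta_K\ge y_{\max(t(K),h(I))}-y_{b(I)}$ and $\max(t(K),h(I))-t(K)\le h(I)-h(J)$. Hence $e^{-\delta_K/4}$ obeys the same bound, up to a factor $\theta^{-2(h(I)-h(J))}$. These extra factors telescope along the path from leg $0$ to leg $*$, giving at most $C^N$. Finally, $|K|\le b(I)-t(K)+1\lesssim\theta^{-(b(I)-t(K))}$.

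Resolve each quartic vertex as $(J\cup K)\cup L$. This does not decrease the weight, and each binary tree arises at most $2^N$ times. Iterating (6), (9) and (10) now gives

$$\frac{|\mathcal M|}{\hat s}\le C^N\sum_T\ \prod_{\text{vertices}}\theta^{\,b(I)-t(K)}, \tag{11}$$

where $T$ runs over rooted binary trees with leaves $0,\dots,N$.

Label each vertex by $j=t(K)$. Every $j\in\{1,\dots,N\}$ occurs exactly once. Write $b_j\ge j$ for the value of $b(I)$ at vertex $j$, and fix the numbers $b_j$.

Build $T$ by inserting the leaves in increasing order. Leaf $j$ is attached either to the root edge, or to an edge just below an existing vertex $i<j$. That vertex is an ancestor of $j$, so $b_i\ge j$. There are thus at most $1+2m_j$ choices, where

$$m_j=\#\{i<j:\ b_i\ge j\},\qquad\sum_jm_j=\sum_i(b_i-i).$$

Since $1+2m\lesssim\theta^{-m/2}$, the sum in (11) is at most

$$C^N\prod_{i=1}^N\ \sum_{b_i\ge i}\theta^{(b_i-i)/2}\le C'^{\,N}.$$

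This proves the proposition. ∎

### 2.3 Proof of Theorem 1

With the jets ordered in rapidity and $x_\pm=P^\pm/\sqrt s$,

$$\sigma_n=\pi\sum_{\rm subprocesses}\int dy_W\prod_{j=1}^n\frac{dy_j\,d^2k_j}{16\pi^3}\;x_+f(x_+)\,x_-f(x_-)\,\frac{\overline{|\mathcal M|^2}}{\hat s^2}. \tag{12}$$

**Upper bound.** There are at most $C^n$ assignments of flavor, color and helicity. By (4), $\hat s\asymp e^Y$, where $Y=y_1-y_N$. The parton densities therefore contribute $\lesssim s^\lambda e^{-\lambda Y}$.

For each position of the $W$ in the ordering, use the $n$ gaps between neighbors as integration variables. Their sum is $Y$, so each integral gives $1/\lambda$. The proposition then yields the upper bound. The inequalities $N\le\nu(Y+1)$ and $\hat s\le s$ show that $\sigma_n=0$ for $n>C\ln s$.

**Lower bound.** Keep only $u\bar d\to W^++n$ gluons, or its conjugate for the $W^-$. Give every gluon the same helicity and the color $T^3$, and let the quarks have $T^3=\pm\frac12$. The gluon self-couplings then vanish, and the amplitude is the known like-helicity abelian one [10]. Summed over $W$ polarizations, its square is a positive constant times

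$$\frac{(2p\cdot k_W)^2}{\hat s}\prod_{j=1}^n\frac{g^2}{2k_{j\perp}^2}. \tag{13}$$

Here $p$ is one of the incoming momenta, so $2p\cdot k_W\ge M_W^2$.

Put one gluon in each rapidity interval $[2jR,(2j+1)R]$. Choose their transverse momenta in turn, keeping each partial sum in the disk of radius $p_{\max}$. The allowed area at each step is nonzero and depends continuously on the previous partial sum, so it is bounded below.

This region has volume at least $c^n$, and on it $P^\pm\le C^n$. For $n\le c\ln s$ we thus have $x_\pm\le\bar x$, and (12) gives the lower bound. ∎

The upper cut in (1) cannot be dropped at fixed coupling. Without it we may integrate (13) over $1<|k_{j\perp}|<e^n$, still with $P^\pm\le C^n$. This gives $\liminf_{s\to\infty}s^{-\lambda}\sigma_n\ge(c\,n\,\alpha_s)^n$.

### 2.4 Ratios and extrapolation

To control the individual ratios we use a more specific sample.

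* A forward tagging jet $f$ and a rear tagging jet $r$ have $Q\le p_T\le2Q$.
* The $W$ satisfies $|y_W|\le\eta$ and $|y_W-y_f|\le\eta$.
* Between the tags in rapidity lie $m=n-2$ further jets with $p_{\min}\le p_T\le p_{\max}$.
* All $n$ jets are separated by $\Delta R\ge R$.

We define $\sigma_n$ at leading power in the softness of the $m$ jets, with $p_{\max}/p_{\min}$ and $Q/M_W$ fixed. No hierarchy among these jets is assumed, in either momentum or angle. We take a fixed coupling and $xf_i=A_ix^{-\lambda}$ with $A_i>0$. We let $s\to\infty$, so that $Y=y_f-y_r$ is unrestricted.

Write $R_n=\sigma_n/\sigma_{n-1}$ and $\ell=\ln(p_{\max}^2/p_{\min}^2)$.

**Theorem 2.** *There is a $\lambda_0>0$ such that, for $0<\lambda<\lambda_0$ and all $n\ge3$,*

$$R_n=R_\infty\big[1+O\big((C\lambda)^{n-2}\big)\big],\qquad
\frac{\sigma_n(W^+)}{\sigma_n(W^-)}=r_\infty\big[1+O\big((C\lambda)^{n-1}\big)\big],$$

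*with $C\lambda_0<1$ and with $R_\infty$, $r_\infty$ independent of $n$. The limit $R_\infty$ is the same for both charges. It equals $\alpha_s/\xi_*$, where $\xi_*$ is the smallest positive root of*

$$\sum_{k\ge1}\mathcal K_k\,\xi^k=\lambda.$$

*The coefficients $\mathcal K_k$ are the $k$-parton integrals (17), and $|\mathcal K_k|\le C^k$. In particular,*

$$R_\infty=\alpha_s\Big[\frac{\mathcal K_1}{\lambda}+\frac{\mathcal K_2}{\mathcal K_1}+O(\lambda)\Big],\qquad\mathcal K_1=\frac{3\ell}{\pi}. \tag{14}$$

The six-jet cross section in this sample is thus

$$\sigma_6=\frac{\sigma_5^2}{\sigma_4}\,\big[1+O(\lambda^3)\big], \tag{15}$$

and each further jet of input gains another power of $\lambda$. For comparison, an unweighted straight-line fit through $R_3$, $R_4$ and $R_5$ predicts $R_6=(-2R_3+R_4+4R_5)/3$. It inherits the deviation of $R_3$ from the limit, which is only bounded at relative order $\lambda$.

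### 2.5 Proof of Theorem 2

**Soft amplitudes.** At leading power, a tree amplitude with any number of soft partons is the Born amplitude acted on by one lightlike Wilson line for each hard parton [14]. For a line with direction $n_j$ and color generator $T_j$, emission of a set $U$ is given by

$$\mathcal W_j(U)=\sum_{\emptyset\ne K\subset U}\mathcal W_j(U\setminus K)\,\frac{T_j^c\;n_j\cdot A^c(K)}{n_j\cdot k_U},\qquad\mathcal W_j(\emptyset)=1 .$$

The cluster $K$ is the one nearest the hard vertex, and its current obeys (6). Line $*$ decouples because $A^+=0$.

For line $0$, the kinematic factor is $A^-(K)/k_U^-$. For the tags, normalize $n_j=(e^{y_j},e^{-y_j},\hat n_{j\perp})$. Isolation then gives

$$n_f\cdot k_U\asymp e^{y_f-y_{b(U)}},\qquad n_r\cdot k_U\asymp e^{y_{t(U)}-y_r}.$$

Since $|n_j\cdot A(K)|\lesssim u_K+e^{y_j-y_{t(K)}}v_K$, the kinematic factor is bounded by a constant times

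$$e^{-3d_K/4}X_K\quad(j=0,f),\qquad e^{-3(y_{t(U)}-y_r)/4}X_K\quad(j=r), \tag{16}$$

where $d_K=y_{t(K)}-y_{b(U)}\le y_{t(U)}-y_r$.

We can now apply the tree counting of Section 2.2 to each line, with the hard parton as leaf $0$. The soft partons can be distributed among the lines in $3^m$ ways. The soft factor is therefore at most $C^m$.

**Analytic continuation.** Let $\gamma_0,\dots,\gamma_m$ be the rapidity gaps between successive jets, and set $w_i=e^{-\gamma_i/2}$. Write

$$\tau_m\equiv\frac{\sigma_{m+2}}{s^\lambda\alpha_s^{m+2}}=\int d\Phi\prod_{i=0}^m\int_0^\infty d\gamma_i\,e^{-\lambda\gamma_i}\,F_m(w).$$

Here $d\Phi$ covers the transverse momenta, $y_W$ and $y_f$, and has volume at most $C^{m+1}$. The function $F_m$ includes the isolation cuts and the sums over flavor, color and helicity.

Fix a small $\rho$ with $2\ln(1/\rho)>\max(R,1)$. Call a gap *wide* if $|w_i|<\rho$. We allow each wide $w_i$ to be complex, and keep the others real. The isolation cuts do not depend on the wide gaps.

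The estimates (4) remain true for the moduli, with $y$ replaced by $\operatorname{Re}y$. In $k_K^+$, the terms not separated from $t(K)$ by a wide gap have a common phase. All other terms together are smaller by $O(\rho^2)$. The same reasoning applies to $k_K^-$.

If $K$ spans no wide gap, $k_K^2$ is unchanged. If it spans one, $|k_K^+k_K^-|\asymp e^{\Delta_K}$ dominates $k_{K\perp}^2\lesssim(1+\Delta_K)^2$ for small enough $\rho$. The Wilson-line denominators behave in the same way. Hence (6) and (16) continue to hold.

The Born amplitude divided by $\hat s$ is rational in $w=\prod_iw_i$. It is bounded for real $w$, by the proposition. Each of its denominators is a power of $w$ times a factor that stays away from zero near $w=0$. It is therefore analytic and bounded in a fixed disk. The same holds for the luminosity factor $(\hat se^{-Y})^{-\lambda}$.

Continue the conjugate amplitude as $\overline{\mathcal M(\bar w)}$. We conclude that $F_m$ is analytic in every wide $w_i$, that its singularities at $w_i=0$ are removable, and that $|F_m|\le C^{m+1}$.

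**Factorization.** Let $\mathsf E_i$ be the operation of setting $w_i=0$. In this limit the Born amplitude divided by $\hat s$ becomes $\Gamma_f^c\Gamma_r^c$, a product of impact factors joined by octet exchange [11].

Let $U$ and $V$ be the soft partons above and below gap $i$. By (16), a term vanishes in the limit if any of the following holds:

* a cluster contains partons from both $U$ and $V$;
* a cluster from $U$ attaches to line $r$;
* on line $0$ or $f$, a cluster from $U$ attaches nearer the hard vertex than one from $V$.

In the remaining terms, lines $0$ and $f$ both couple to $V$ through $A^-/k^-$. They combine into one Wilson line with generator $T_0+T_f$. Acting on $\Gamma_f^c$, this is an adjoint Wilson line. This is the usual Wilson-line picture of the high-energy limit [12].

Now square the amplitude and sum over the colors above the gap. By Schur's lemma the result is proportional to $\delta^{cc'}$. The luminosity and the isolation cuts also factorize.

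Repeating the argument at further gaps gives a product of a forward block, any number of central blocks, and a rear block. A central block of $k$ partons is the function $G_k$ defined by

$$\Theta_{\rm iso}\sum\mathcal W_{\rm adj}^\dagger\mathcal W_{\rm adj}=\alpha_s^k\,G_k\,\mathbf 1 ,$$

where $\Theta_{\rm iso}$ imposes isolation and the sum is over the flavors, colors and helicities of the $k$ partons. It is independent of the hard process. The estimates above show that it is analytic in the wide gaps, with $|G_k|\le C^k$.

**Cluster expansion.** Insert $1=\prod_i[\mathsf E_i+(1-\mathsf E_i)]$ in front of $F_m$ and expand. A gap carrying $\mathsf E_i$ integrates to $1/\lambda$. Each central block between two such gaps gives

$$\mathcal K_k=\int\prod_{j=1}^k\frac{d^2k_j}{16\pi^3}\prod_{i=1}^{k-1}\Big[\int_0^\infty d\gamma_i\,e^{-\lambda\gamma_i}(1-\mathsf E_i)\Big]G_k . \tag{17}$$

The single-gluon eikonal factor $G_1=48\pi/k_\perp^2$ gives $\mathcal K_1=3\ell/\pi$.

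Let $\mathcal D_m$ be the contribution with no $\mathsf E_i$, and let $\mathcal N_m/\lambda$ be the contribution with exactly one. Form the power series $\mathcal D(\xi)$, $\mathcal N(\xi)$ and $\mathcal K(\xi)$ from these coefficients. Summing over the number of central blocks,

$$\sum_m\tau_m\xi^m=\mathcal D(\xi)+\frac{\mathcal N(\xi)}{\lambda-\mathcal K(\xi)} . \tag{18}$$

A function carrying $1-\mathsf E_i$ vanishes at $w_i=0$. We apply the Schwarz lemma in each such wide variable, and use $1\le w_i/\rho$ for the others. Every gap carrying $1-\mathsf E_i$ then gains a factor $Cw_i$, whose integral is at most $2C$. It follows that

$$|\mathcal K_m|,\ |\mathcal N_m|,\ |\mathcal D_m|\le C^{m+1},$$

uniformly for $0<\lambda\le1$. Also $\mathcal N_0\ge c$, because it is the integrated high-energy Born term.

**The pole.** We can therefore fix a radius $\xi_0$, independent of $\lambda$, such that for $|\xi|\le\xi_0$ the three series are bounded and

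$$|\mathcal K'-\mathcal K_1|\le\mathcal K_1/4,\qquad|\mathcal N-\mathcal N_0|\le\mathcal N_0/2 .$$

Take $\lambda<\mathcal K_1\xi_0/4$. By Rouché's theorem, $\lambda-\mathcal K$ has exactly one zero $\xi_*$ in the disk. This zero is real and positive, with $\xi_*\asymp\lambda$. On the boundary, $|\lambda-\mathcal K|\ge\mathcal K_1\xi_0/2$.

Cauchy's formula applied to (18) gives

$$\tau_m=\frac{\mathcal N(\xi_*)}{\mathcal K'(\xi_*)}\,\xi_*^{-m-1}+O(\xi_0^{-m})=\frac{\mathcal N(\xi_*)}{\mathcal K'(\xi_*)}\,\xi_*^{-m-1}\big[1+O\big((C\lambda)^{m+1}\big)\big].$$

Only $\mathcal N$ and $\mathcal D$ depend on the charge of the $W$. Taking ratios, with $\lambda_0$ small enough, proves both statements of the theorem. Solving $\mathcal K(\xi_*)=\lambda$ by iteration gives (14). ∎

**Dependence on the jet radius.** For a wide window, the $\ell^2$ term of $\mathcal K_2$ comes from two gluons strongly ordered in transverse momentum. The known matrix element for this limit (Eq. (2.21) of Ref. [7], with $C_F\to C_A$) gives

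$$\frac{G_2}{G_1G_1}=\Theta_{\rm iso}\Big[1+\frac{\cos\phi}{2(\cosh\gamma-\cos\phi)}\Big].$$

With measure $d\gamma\,d\phi/2\pi$, the integral of $\cos\phi/(\cosh\gamma-\cos\phi)$ over $\gamma>0$ and $\Delta R>R$ is $\ln(1/R)+R^2/8+O(R^4)$. The excluded half-disk has measure $R^2/4$. Taking $\lambda\to0$ and then $\ell\to\infty$, we find

$$\frac{\mathcal K_2}{\mathcal K_1^2}\to\frac12\ln\frac1R-\frac{3R^2}{16}+O(R^4).$$

The leading term of (14) is thus independent of the jet radius, which first enters at the next order in $\lambda$.

## 3 Conclusions

We have shown that the exact tree-level $W$+jets cross sections scale geometrically with multiplicity at high energy, for jets in a fixed transverse-momentum window. In a tagged sample with small $\lambda$, the jet-production and charge ratios converge exponentially. There the linear fits of Ref. [3] are replaced by a derived law, valid for every $n$, and by the extrapolation (15).

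These results go beyond earlier work in multiplicity and in control of the error, but not in perturbative order. We have not computed $W$+6 jets at NLO. We have not evaluated the constants $C$ and $\lambda_0$, so we do not claim that Theorem 2 applies numerically at the LHC, where finite energy and the running coupling also affect the ratios. The published NLO ratios for $W^-$ at 13 TeV are $0.238(1)$, $0.239(4)$ and $0.240(8)$ for $n=3,4,5$ [2], which suggests that the pattern extends beyond the conditions of our proof.
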